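\documentclass[]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fix}{\mathrm{Fix}\,}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\chr}{\mathrm{chr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title[Exponentially growing indices on aspherical manifolds]{Aspherical manifolds on which Bounded Index Property fails for the iterates of one diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every dimension $d\geq 4$, we construct a diffeomorphism of a closed aspherical manifold whose iterates each have a single nonempty fixed point class, of exponentially growing index. The dimension and the type of growth are optimal. For $d\geq 6$, we determine all the index sequences of selfmaps whose iterates have at most one essential class.
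\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a selfmap of a compact polyhedron $X$. Nielsen theory divides the fixed points of $f$ into \emph{fixed point classes} and gives each class $\F$ an \emph{index} $\ind(f,\F)\in\Z$ (see Section \ref{sec facts}). The sum of the indices is the Lefschetz number $L(f)$, and the number of classes with nonzero index is the Nielsen number $N(f)$. So an upper bound for the absolute values of the indices forces a map with large $|L(f)|$ to have many fixed points. Such bounds were formalized by Jiang \cite{J98}.

\begin{defn}
The polyhedron $X$ has the \emph{Bounded Index Property (BIP)} if the numbers $|\ind(f,\F)|$ are bounded, as $f$ runs over the selfmaps of $X$ and $\F$ over the fixed point classes of $f$. It has \emph{BIPH} if they are bounded as $f$ runs over the homeomorphisms of $X$.
\end{defn}

Jiang \cite[Question 3]{J98} asked whether asphericity implies these properties. It does for infra-solvmanifolds \cite{Mc92} and for graphs and surfaces \cite{J98, JWZ11}. For homeomorphisms, there are also bounds on $3$-manifolds \cite{JW92, Z12} and on products of negatively curved manifolds \cite{ZY20}. The general answer is negative: Zhang and Zhao \cite{ZZ23} showed that $\Sigma_2\times S^1$ has BIPH but not BIP, and that $\Sigma_2\times T^2$ does not have BIPH. Here $\Sigma_g$ is the closed orientable surface of genus $g$ and $T^n$ is the $n$-torus. Lei, Wang and Zhang \cite{LWZ} extended this to $\Sigma_g\times T^n$ with $g\geq 2$. Wang, Zhang and Zhao \cite{WZZ25} proved that, for each fixed $k$, these failures persist among $k$-th iterates.

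In these examples, the index becomes large because the map is changed. In the other direction, \cite{WZZ25} considers the product of a closed nilmanifold and a compact aspherical polyhedron $X$, where $\chi(X)\neq0$ and $\pi_1(X)$ has trivial center and finite outer automorphism group. Every self-homotopy equivalence of such a product has a power whose iterates have bounded indices. This leaves the following weak form of Jiang's question, which is the form needed for counting periodic points \cite{J96}.

\begin{ques}\label{question}
Let $f$ be one selfmap, or one diffeomorphism, of a closed aspherical manifold. Are the indices of the fixed point classes of $f^k$ bounded, or at least subexponential in $k$?
\end{ques}

\begin{rem}\label{rem exp}
Faster than exponential growth is impossible on any compact polyhedron $X$. Indeed, the indices of $f^k$ are the coefficients of an alternating sum of traces of $k$-fold twisted products of fixed matrices over $\Z\pi_1(X)$. Hence they are at most $C^k$ in absolute value, for a constant $C=C(f)$; see \cite{J96}.
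\end{rem}

We answer Question \ref{question} in the negative, with the fastest possible type of growth and, for homeomorphisms, in every possible dimension.

\begin{thm}\label{main thm1}
For every $d\geq 4$, there are a closed orientable aspherical smooth $d$-manifold $M$, an orientation-preserving diffeomorphism $f:M\to M$ and a number $\lambda>1$ with the following properties. For every $k\geq 1$, the whole set $\fix f^k$ is one fixed point class $\F_k$ of $f^k$, its index is nonzero, and
$$\lim_{k\to\infty}\frac{|\ind(f^k,\F_k)|}{\lambda^k}=2.$$
In particular, $N(f^k)=1$ for all $k$, while $|L(f^k)|$ grows exponentially.
\end{thm}

\begin{thm}\label{main thm2}
Every closed aspherical manifold of dimension at most $3$ has BIPH. Hence there is a homeomorphism of a closed aspherical $d$-manifold whose iterates have unbounded indices if and only if $d\geq 4$.
\end{thm}

Much of the first assertion of Theorem \ref{main thm2} is known from the papers above. In particular, orientation-preserving homeomorphisms of $3$-manifolds were treated by Jiang and Wang \cite{JW92}. We add an argument for arbitrary homeomorphisms of $3$-manifolds with a nontrivial torus decomposition.

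For selfmaps, the Lefschetz numbers of any map at all can be concentrated in single fixed point classes on an aspherical manifold.

\begin{thm}\label{main thm3}
Let $d\geq 6$. For a sequence of integers $(\ell_k)_{k\geq1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a selfmap $f$ of a closed orientable aspherical $d$-manifold such that, for every $k$, one fixed point class of $f^k$ has index $\ell_k$ and all the others have index $0$.
\item[(b)] There is a selfmap $g$ of a compact polyhedron with $L(g^k)=\ell_k$ for all $k$.
\item[(c)] There are square integer matrices $A,B$ with $\ell_k=\tr A^k-\tr B^k$ for all $k$.
\end{enumerate}
\end{thm}

As in \cite{ZZ23}, the proof of Theorem \ref{main thm1} starts from a fiberwise map of a torus bundle over a surface of negative Euler characteristic. Our surface has boundary, and the map on the fibers is the boundary monodromy, so it can be undone near the boundary by the suspension flow. We then close up the manifold so that all the closed orbits of this flow become freely homotopic. This merges the fixed point classes of all the iterates at once. The main step is Lemma \ref{lem conj}, a relative embedding lemma which we deduce from Sapir's aspherical version of the Higman embedding theorem. The idea of following that theorem by Davis' reflection trick comes from \cite{S14}.

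\section{Facts on fixed point classes and aspherical spaces}\label{sec facts}

\subsection{Fixed point class}

Our reference is \cite{J83}. Two fixed points of $f:X\to X$ lie in the same class if and only if they are joined by a path $c$ with $f(c)\simeq c$. Homotopies of paths are always relative to the endpoints, and paths are multiplied from left to right. Equivalently, a class is the projection of $\fix\tilde f$, for a lifting $\tilde f$ of $f$ to the universal cover. It is labeled by the conjugacy class of $\tilde f$ and may be empty. Its \emph{stabilizer} is the group of covering transformations commuting with $\tilde f$. A class is \emph{essential} if its index is nonzero, and we write
$$\|f\|=\sum_{\F}|\ind(f,\F)|.$$
There is an index-preserving bijection between the essential classes of homotopic maps, and also between those of two compositions $u\circ v$ and $v\circ u$. For a selfmap $f$ of a torus, $\|f\|=|\det(I-f_*)|$, where $f_*$ is the induced map on $H_1$.

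If $X=X_1\cup X_2$ is a union of $f$-invariant subpolyhedra and $X_0=X_1\cap X_2$, then $\F\cap X_i$ is a union of classes of $f|X_i$, and (see \cite{F99})
\begin{equation}\label{eq pushout}
\ind(f,\F)=\ind(f|X_1,\F\cap X_1)+\ind(f|X_2,\F\cap X_2)-\ind(f|X_0,\F\cap X_0).
\end{equation}
Lefschetz numbers are additive in the same way.

\begin{lem}\label{lem cover}
Let $X'\to X$ be the finite cover given by a characteristic subgroup $\pi'$ of finite index in $\pi_1(X)$. If $X'$ has BIPH, then so does $X$.
\end{lem}

\begin{proof}
Let $\F$ be a class of a homeomorphism $f$, with lifting $\tilde f$ and stabilizer $H$. Then $\tilde f$ induces a homeomorphism $f'$ of $X'$ and labels a class $\F'$ of $f'$. We have $\F=\fix\tilde f/H$ and $\F'=\fix\tilde f/(H\cap\pi')$. After a homotopy making the fixed points isolated, this gives $\ind(f',\F')=[H:H\cap\pi']\cdot\ind(f,\F)$.
\end{proof}

\begin{thm}[Jiang--Wang--Zhang \cite{JWZ11}]\label{thm JWZ}
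Let $h$ be a selfmap of a compact connected surface $S$ with $\partial S\neq\emptyset$ and $\chi(S)<0$. For a fixed point class $\F$, let $\chr(\F)$ be $1$ minus the rank of its stabilizer. Then $\ind(h,\F)\leq\chr(\F)$, and the sum of those numbers $\ind(h,\F)+\chr(\F)$ which are negative is at least $2\chi(S)$. In particular, $|\ind(h,\F)|\leq 2|\chi(S)|+1$.
\end{thm}

\subsection{Aspherical spaces}

Aspherical spaces are connected by convention. We often use the fact that a connected graph of aspherical complexes, with $\pi_1$-injective edge maps, has aspherical total space, in which the vertex spaces are $\pi_1$-injective \cite{SW79}. A \emph{rose} is a wedge of circles. A group presentation is \emph{aspherical} if its presentation $2$-complex is aspherical.

\begin{thm}[Sapir {\cite[Theorem 1.1]{S14}}]\label{thm Sapir}
A group given by an aspherical presentation with finitely many generators and a recursive set of relators embeds in a group with a finite aspherical presentation.
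\end{thm}

\begin{thm}[Davis \cite{D83}, {\cite[Chapter 11]{D08}}]\label{thm Davis}
Every compact orientable aspherical smooth $d$-manifold with boundary is a smooth submanifold, and a retract, of a closed orientable aspherical smooth $d$-manifold.
\end{thm}

In Theorem \ref{thm Davis}, the boundary need not be aspherical or $\pi_1$-injective. The closed manifold is obtained by reflecting in the dual cells of a smooth flag triangulation of the boundary.

\section{A relative embedding lemma}\label{sec lemma}

We need to make infinitely many loops in an aspherical complex freely homotopic by attaching finitely many cells. To reach dimension $4$ in Theorem \ref{main thm1}, the new cells must have dimension at most $2$, although the complex itself has larger dimension. The coding of countably many generators by the words $x^jyx^{-j}$ goes back to \cite{HNN49}.

\begin{lem}\label{lem conj}
Let $K$ be a finite aspherical CW complex, and let $E_1,\ldots,E_m$ be finitely generated free subgroups of $P=\pi_1(K)$. Let
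$$a_j=a_{j,1}a_{j,2}\cdots a_{j,m},\qquad j=1,2,\ldots,$$
be nontrivial elements of $P$, where $a_{j,i}\in E_i$ is given by a word in a fixed basis of $E_i$ which is computable from $j$. Then $K$ is a $\pi_1$-injective subcomplex of a finite aspherical complex $Z$ such that all the cells of $Z$ outside $K$ have dimension at most $2$, and all the $a_j$ are conjugate in $\pi_1(Z)$.
\end{lem}

\begin{proof}
Adding a trivial subgroup if necessary, we assume $m\geq 2$, and we read the subscript $i$ modulo $m$. Take free groups $U_i=\langle x_i,y_i\rangle$ and $V_i=\langle z_i,w_i\rangle$ of rank $2$, and put
$$G_0=P*U_1*\cdots*U_m,\qquad V=V_1*\cdots*V_m,$$
$$u_{j,i}=x_i^jy_ix_i^{-j},\qquad v_{j,i}=z_i^jw_iz_i^{-j},\qquad c_{j,i}=u_{j,i}^{-1}\,a_{j,i}\,u_{j,i+1}.$$
The elements $u_{j,i}$ freely generate a free group $\Phi$, and the elements $v_{j,i}$ freely generate a subgroup of $V$. Moreover,
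\begin{equation}\label{eq telescope}
c_{j,1}c_{j,2}\cdots c_{j,m}=u_{j,1}^{-1}\,a_j\,u_{j,1}.
\end{equation}

(1) \emph{The elements $c_{j,i}$, for all $j$ and $i$, freely generate a subgroup of $G_0$.}

They lie in the subgroup $P*\Phi$. Since $u_{j,i+1}=a_{j,i}^{-1}u_{j,i}c_{j,i}$, replacing $u_{j,2},\ldots,u_{j,m}$ by $c_{j,1},\ldots,c_{j,m-1}$ is an invertible change of generators over $P$. So
$$P*\Phi=P*\Phi'*\Phi'',$$
where $\Phi'$ is free on the $u_{j,1}$, and $\Phi''$ is free on the $c_{j,i}$ with $1\leq i<m$. The group $P$ is torsion-free, so each $a_j$ has infinite order. By the normal form in $P*\Phi'$, the elements $u_{j,1}^{-1}a_ju_{j,1}$ freely generate a subgroup of $P*\Phi'$. Together with the basis of $\Phi''$, they therefore form a basis of a free group. By Equation (\ref{eq telescope}), we may replace $u_{j,1}^{-1}a_ju_{j,1}$ by $c_{j,m}$ in this basis.

(2) By Step (1), the group
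$$G_1=\langle G_0,V\mid c_{j,i}=v_{j,i}\ \text{ for all } j,i\rangle$$
is an amalgamated product of $G_0$ and $V$. Thus both $G_0$ and $V$ embed in $G_1$. By Equation (\ref{eq telescope}), the element $a_j$ is conjugate in $G_1$ to
$$b_j=v_{j,1}v_{j,2}\cdots v_{j,m}\in V.$$

(3) We now decompose $G_1$ in a different way. The subgroup $D_i=U_i*E_i*U_{i+1}$ of $G_0$ is free of finite rank, and contains $c_{j,i}$ for every $j$. So
$$\Gamma_i=\langle D_i,V_i\mid c_{j,i}=v_{j,i}\ \text{ for all } j\rangle$$
is an amalgamated product of two free groups of finite rank. Comparing presentations, we see that $G_1$ is obtained from $G_0$ by amalgamating $\Gamma_i$ along $D_i$, for $i=1,\ldots,m$.

Present $\Gamma_i$ by the bases of $D_i$ and $V_i$ and the relators $c_{j,i}v_{j,i}^{-1}$, with $a_{j,i}$ written as a reduced word. The relators are cyclically reduced, none is a proper power, and no two agree up to inversion and cyclic permutation. The $j$-th relator is computable and is longer than $j$, so the set of relators is recursive. The presentation complex is obtained, by collapsing an arc, from the double mapping cylinder of two $\pi_1$-injective maps from an infinite rose to finite roses. Hence it is aspherical. By Theorem \ref{thm Sapir}, $\Gamma_i$ embeds in $H_i=\pi_1(K_i)$ for some finite aspherical $2$-complex $K_i$.

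Let $G_2$ be obtained from $G_0$ by amalgamating $H_i$ along $D_i$, for $i=1,\ldots,m$. For any group $G$ containing $D_i$, the homomorphism $G*_{D_i}\Gamma_i\to G*_{D_i}H_i$ is injective, by the normal form theorem. Replacing the groups $\Gamma_i$ by the groups $H_i$ one at a time, we conclude that $G_1$ embeds in $G_2$.

(4) The automorphism $\alpha$ of $V$ defined by $\alpha(z_i)=z_i$ and $\alpha(w_i)=z_iw_iz_i^{-1}$ sends $b_j$ to $b_{j+1}$. Since $V$ embeds in $G_2$, we can form the HNN extension
$$G_3=\langle G_2,s\mid svs^{-1}=\alpha(v)\ \text{ for } v\in V\rangle.$$
It contains $P$, and all the $a_j$ are conjugate in it.

To obtain $Z$, first take the wedge of $K$ and $2m$ circles, which realizes $G_0$. Join each $K_i$ to it by a cylinder over a finite rose with fundamental group $D_i$. Then attach both ends of a cylinder over a finite rose with fundamental group $V$, so as to realize $G_3$. All the attaching maps are $\pi_1$-injective and can be taken cellular. So $Z$ is a finite aspherical complex, and the new cells have dimension at most $2$.
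\end{proof}

\section{Proof of Theorem \ref{main thm1}}\label{sec proof1}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm1}}]
Let $n=d-2\geq 2$. Choose $A\in SL(n,\Z)$ with no eigenvalue of modulus $1$. For example, take a block sum of companion matrices of $x^2-3x+1$ and $x^3-x-1$. If $\mu>1$ is the product of the moduli of the eigenvalues outside the unit circle, then
\begin{equation}\label{eq growth}
|\det(I-A^k)|/\mu^k\longrightarrow 1\qquad (k\to\infty).
\end{equation}
Consider the mapping torus
$$Y=(T^n\times\R)/\big((x,s+1)\sim(Ax,s)\big),$$
with its projection $p:Y\to\R/\Z$ and its suspension flow $\psi_\tau[x,s]=[x,s+\tau]$. The map $\psi_1$ preserves each fiber of $p$ and acts on it by $A$. Let $Y'=T^{n+1}$ be the mapping torus of the identity of $T^n$. We use the letters $p$ and $\psi$ for $Y'$ too, and note that $\psi_1=\id$ on $Y'$. Fix a smooth function $\eta:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$.

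We divide the proof into four steps.

(1) \emph{A diffeomorphism of a manifold with boundary.} Let $S$ be the connected sum of an annulus $\R/\Z\times[0,3]$ and a $2$-torus, formed inside $\R/\Z\times(1,2)$. Then $\chi(S)=-2$. Pinching the torus and projecting gives a map $\theta:S\to\R/\Z$. We take $\theta$ smooth, and equal to the first coordinate near the two collars $\R/\Z\times[0,1]$ and $\R/\Z\times[2,3]$. Put
$$W_1=\{(b,y)\in S\times Y\mid \theta(b)=p(y)\},\qquad W_2=Y'\times[0,1],\qquad W=W_1\sqcup W_2.$$
The manifold $W_1$ is an orientable $T^n$-bundle over $S$. Both $W_1$ and $W_2$ are aspherical $d$-manifolds with $\pi_1$-injective boundary components. The boundary $\partial W$ consists of two copies of $Y$ and two copies of $Y'$.

Identify the part of $W_1$ over each collar of $S$ with $Y\times[0,1]$, using the coordinate $y$, so that $Y\times\{0\}\subset\partial W_1$. We call these two parts and $W_2$ the three \emph{cylinders}. Define $f:W\to W$ by
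\begin{align*}
f(y,r)&=(\psi_{\eta(r)}(y),\,r) &&\text{on the three cylinders},\\
f(b,y)&=(b,\,\psi_1(y)) &&\text{on the rest of } W_1.
\end{align*}
This is an orientation-preserving diffeomorphism. It is the identity near $\partial W$; near $Y'\times\{1\}$, this is because $\psi_1=\id$ on $Y'$.

Deforming $\eta$ linearly to the constant $1$ gives a homotopy from $f|W_2$ to the identity. It also gives a homotopy from $f|W_1$ to the map which covers $\id_S$ and acts by $A$ on each fiber. By the product formula for the Lefschetz number \cite[IV 3.2 Theorem]{J83},
\begin{equation}\label{eq LW}
L(f^k|W)=\chi(S)\det(I-A^k)+\chi(W_2)=-2\det(I-A^k).
\end{equation}

(2) \emph{Closing up the manifold.} Join the four components of $\partial W$ by three arcs, to get a finite aspherical complex $K$. Its fundamental group is a free product of four groups of the form $\Z^n\rtimes\Z$. In each of these groups, every element is uniquely a product
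$$e_1^{s_1}\cdots e_n^{s_n}t^{s_{n+1}},\qquad (s_1,\ldots,s_{n+1})\in\Z^{n+1},$$
of powers of the standard generators. We can therefore list all the nontrivial elements of the four groups as in Lemma \ref{lem conj}, using $m=4(n+1)$ infinite cyclic subgroups $E_i$. The lemma gives a finite aspherical complex $Z$, obtained from $\partial W$ by attaching cells of dimension at most $2$. Each component of $\partial W$ is $\pi_1$-injective in $Z$, and any two noncontractible loops in $\partial W$ are freely homotopic in $Z$.

We thicken these cells to handles. Orient $W$ and an outer collar $\partial W\times[0,1]$, where $\partial W=\partial W\times\{0\}$. Add a $0$-handle for each new $0$-cell. Add a $1$-handle for each new $1$-cell, away from $\partial W\times\{0\}$ and respecting the orientations. This gives a connected oriented $d$-manifold $Q_1$. Let $\partial_+Q_1=\partial Q_1\setminus\partial W$. Dually, $Q_1$ is obtained from a collar of $\partial_+Q_1$ by attaching handles of index at least $d-1\geq 3$. So $\partial_+Q_1$ is connected and $\pi_1(\partial_+Q_1)\cong\pi_1(Q_1)$.

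Since $\dim\partial_+Q_1\geq3$, the attaching maps of the new $2$-cells are represented by disjoint smoothly embedded circles in $\partial_+Q_1$. Their normal bundles are trivial, since $\partial_+Q_1$ is orientable. Attaching $2$-handles along them, with any framings, gives a compact oriented smooth $d$-manifold $Q$ which is homotopy equivalent to $Z$ relative to $\partial W$.

The compact oriented manifold $W\cup_{\partial W}Q$ is a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical. By Theorem \ref{thm Davis}, it is a submanifold of a closed orientable aspherical smooth $d$-manifold $M$. Put $M_0=M\setminus\inte W$. Since $Q$ is connected and contains the boundary of $W\cup Q$, the manifold $M_0$ is connected. Moreover,
\begin{equation}\label{eq free}
\text{any two noncontractible loops in $\partial W$ are freely homotopic in $M_0$.}
\end{equation}
Extend $f$ by the identity on $M_0$. We obtain an orientation-preserving diffeomorphism $f:M\to M$.

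(3) \emph{For every $k\geq1$, the set $\fix f^k$ is one fixed point class.} The connected manifold $M_0$ is fixed pointwise, so it lies in one class $\F_k$ of $f^k$.

First let $x=(y,r)$ be a fixed point of $f^k$ in a cylinder, so that $\psi_{k\eta(r)}(y)=y$. Define a path $\sigma_x$ from $(y,0)$ to $x$ and a loop $\gamma_x$ in $\partial W$ by
$$\sigma_x(\rho)=(y,\rho),\quad 0\leq\rho\leq r;\qquad\quad \gamma_x(\tau)=(\psi_\tau(y),0),\quad 0\leq\tau\leq k\eta(r).$$
Under the map $(\tau,\rho)\mapsto(\psi_\tau(y),\rho)$, both $f^k(\sigma_x)$ and $\gamma_x\sigma_x$ are images of paths from $(0,0)$ to $(k\eta(r),r)$ in the strip $\R\times[0,1]$. Hence
\begin{equation}\label{eq track}
f^k(\sigma_x)\simeq\gamma_x\sigma_x.
\end{equation}
If $\eta(r)=0$, this shows that $x\in\F_k$. If $\eta(r)>0$, then $p\circ\gamma_x$ has degree $k\eta(r)>0$, so $\gamma_x$ is noncontractible.

Let $x=(y,r)$ and $x'=(y',r')$ be two fixed points of $f^k$ with $\eta(r),\eta(r')>0$, possibly in different cylinders. By (\ref{eq free}), there is a path $\delta$ in $M_0$ from $(y,0)$ to $(y',0)$ with $\gamma_x\delta\simeq\delta\gamma_{x'}$. Since $f$ fixes $\delta$, Equation (\ref{eq track}) gives
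$$f^k(\sigma_x^{-1}\delta\,\sigma_{x'})\simeq\sigma_x^{-1}\gamma_x^{-1}\delta\,\gamma_{x'}\sigma_{x'}\simeq\sigma_x^{-1}\delta\,\sigma_{x'}.$$
So $x$ and $x'$ are in the same class. We may take $x'$ in $Y'\times\{1\}\subset W_2$, and this set is contained in $M_0$. Thus every fixed point of $f^k$ in a cylinder belongs to $\F_k$.

Now let $(b,y)\in W_1$ be a fixed point of $f^k$ outside the cylinders, so that $\psi_k(y)=y$. Choose a path $\beta$ in $S$ which starts at $b$ and stops when it first meets a collar. Let $\vartheta$ be the continuous real function with $\vartheta(0)=0$ and $\theta(\beta(\tau))=\theta(b)+\vartheta(\tau)$ in $\R/\Z$. Then
$$\tau\longmapsto(\beta(\tau),\ \psi_{\vartheta(\tau)}(y))$$
is a path in $W_1$ from $(b,y)$ to a cylinder. It consists of fixed points of $f^k$, because $\psi_k$ commutes with the flow. Hence $(b,y)\in\F_k$, and $\fix f^k=\F_k$.

(4) \emph{The index.} We have $\chi(W)=\chi(\partial W)=0$, so $\chi(M_0)=\chi(M)$. By Step (3), the Lefschetz--Hopf theorem and Equation (\ref{eq LW}),
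\begin{equation}\label{eq index}
\begin{split}
\ind(f^k,\F_k)=L(f^k)&=L(f^k|W)+\chi(M_0)-\chi(\partial W)\\
&=\chi(M)-2\det(I-A^k).
\end{split}
\end{equation}
By (\ref{eq growth}), we have $|\ind(f^k,\F_k)|/\mu^k\to2$. In particular, there is $k_0\geq 1$ such that the index is nonzero for all $k\geq k_0$. The diffeomorphism $f^{k_0}$ and the number $\lambda=\mu^{k_0}$ have all the required properties.
\end{proof}

\begin{rem}
(1) By Wecken's theorem (see \cite{J83}), every iterate of the diffeomorphism in Theorem \ref{main thm1} is homotopic to a map with exactly one fixed point. The asymptotic Nielsen number and the asymptotic absolute Lefschetz number of \cite{J96} are different for this diffeomorphism: $N^\infty(f)=1<\lambda=L^\infty(f)$.

(2) The group $\pi_1(M)$ is not residually finite. Any finite quotient kills some nontrivial element of $\pi_1(Y)$, and hence all of them, by (\ref{eq free}).
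\end{rem}

\section{Proof of Theorem \ref{main thm2}}\label{sec proof2}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm2}}]
The second assertion follows from the first and Theorem \ref{main thm1}. The first assertion holds in dimensions at most $2$ by \cite{J98, Mc92}. So let $M$ be a closed aspherical $3$-manifold. By geometrization (see \cite{AFW15}), $M$ has a finite orientable cover of one of the following types:
\begin{enumerate}
\item[(i)] a hyperbolic manifold;
\item[(ii)] a torus bundle over the circle;
\item[(iii)] a circle bundle over a closed hyperbolic surface;
\item[(iv)] a manifold with a nontrivial JSJ decomposition, in which each piece is hyperbolic or is a product $S\times S^1$ with $\chi(S)<0$. If both sides of a JSJ torus are product pieces, their fibers have different slopes on it.
\end{enumerate}
Each type passes to finite covers, so we can take the cover to be characteristic. By Lemma \ref{lem cover}, we may assume that $M$ itself has one of these types. In type (i), there are only finitely many homotopy classes of homeomorphisms, by Mostow rigidity. Manifolds of type (ii) are solvmanifolds and have BIP \cite{Mc92}. Those of type (iii) have BIPH \cite{Z12}.

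Suppose that $M$ has type (iv), and let $f$ be a homeomorphism of $M$. Below, ``bounded'' means bounded in terms of $M$ only. Let $X_2$ be a closed tubular neighborhood of the JSJ tori, let $X_1=M\setminus\inte X_2$ be the disjoint union of the pieces, and let $X_0=X_1\cap X_2$. By the uniqueness up to isotopy of the JSJ tori and of the Seifert fibrations \cite{AFW15, W67}, we may isotope $f$ so that it preserves $X_1$ and $X_2$, and has the form
$$f(x,z)=(h(x),\ \rho(x)z^{\varepsilon}),\qquad \varepsilon=\pm1,$$
on each invariant piece $S\times S^1$. Here $h$ is a homeomorphism of $S$, and $\rho:S\to S^1$ is a map.

(1) \emph{Hyperbolic pieces and tori.} On an invariant hyperbolic piece $V$, the number $\|f|V\|$ is bounded, since $\mathrm{Out}(\pi_1(V))$ is finite.

Let $T$ be an invariant component of $X_2$ or $X_0$. We claim that $f$ acts on $H_1(T)$ with finite order. The map $f^2$ preserves the pieces on both sides of the corresponding JSJ torus. If one of them, say $V$, is hyperbolic, then some power of $f$ induces an inner automorphism of $\pi_1(V)$ which preserves the cusp subgroup $\pi_1(T)$. This subgroup is abelian and is its own normalizer, so that power acts trivially on it. If both pieces are products, then $f^2$ preserves two different slopes, and $f^4$ acts trivially. This proves the claim, and hence $\|f|T\|=|\det(I-f_*)|\leq4$.

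(2) \emph{Product pieces.} Let $V=S\times S^1$ be an invariant piece, and let $\bar\F$ be a class of $h$. A full rotation of the fibers gives a homotopy from $f|V$ to itself. It permutes transitively the classes of $f|V$ lying over $\bar\F$, so they all have the same index. By the product formula \cite[Chapter IV]{J83}, the sum of their indices is $(1-\varepsilon)\,\ind(h,\bar\F)$. Therefore
\begin{equation}\label{eq over}
\sum_{\F'\text{ over }\bar\F}|\ind(f|V,\F')|\leq 2\,|\ind(h,\bar\F)|.
\end{equation}
By Theorem \ref{thm JWZ}, each class of $f|V$ has bounded index.

Call a class of $f|V$ or of $h$ \emph{peripheral} if its lifting preserves a boundary component of the universal cover of $V$ or of $S$, respectively. Peripheral classes of $f|V$ lie over peripheral classes of $h$. Let $\bar\F$ be peripheral, with a lifting $\tilde h$ preserving a boundary line.

If $\tilde h$ reverses this line, then $\bar\F$ contains one of the two fixed point classes of $h$ on a boundary circle which $h$ reverses. There is a bounded number of such classes $\bar\F$, each of bounded index. If $\tilde h$ preserves the orientation of the line, then it commutes with the infinite cyclic stabilizer of the line. So $\ind(h,\bar\F)\leq\chr(\bar\F)\leq0$. By Theorem \ref{thm JWZ}, the sum of $|\ind(h,\bar\F)|$ over all the classes of this second kind is at most $2|\chi(S)|$. By (\ref{eq over}), the sum of $|\ind(f|V,\F')|$ over all the peripheral classes $\F'$ of $f|V$ is therefore bounded.

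(3) Let $\F$ be a class of $f$ on $M$. Suppose first that $\F$ contains a nonempty class $\F'$ of a product piece $V$ which is not peripheral. Choose a lifting $\tilde f$ which fixes a point over $\F'$, and let $\widetilde V\subset\widetilde M$ be the component of the preimage of $V$ containing that point. It is a universal cover of $V$. Each component of $\widetilde M\setminus\inte\widetilde V$ contains exactly one boundary plane of $\widetilde V$, so $\tilde f$ preserves none of these components. Thus $\fix\tilde f\subset\inte\widetilde V$. Hence $\F=\F'$ and $\ind(f,\F)=\ind(f|V,\F')$, which is bounded by Step (2).

Otherwise, $\F$ meets the product pieces in peripheral classes only. Then all three terms on the right of Equation (\ref{eq pushout}) are bounded, by Steps (1) and (2). So $M$ has BIPH.
\end{proof}

\section{Proof of Theorem \ref{main thm3}}\label{sec proof3}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm3}}]
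The Lefschetz--Hopf theorem shows that (a) implies (b). To see that (b) implies (c), let $A$ and $B$ represent $g$ on the even and the odd integral homology modulo torsion. Now assume (c). After adding zero blocks, we may suppose that $A$ and $B$ have size at least $2$.

(1) \emph{Every integer matrix of size $r\geq2$ is the abelianization of an injective endomorphism of the free group $\langle x_1,\ldots,x_r\rangle$.} Let $(s_1,\ldots,s_r)$ be the $i$-th column of the matrix. Choose $q>|s_1|$, and let $w_i$ be the reduced form of
$$x_2\,x_1^{q}\,x_2^{s_2-2}x_3^{s_3}\cdots x_r^{s_r}\,x_1^{s_1-q}\,x_2.$$
It has exponent sums $s_1,\ldots,s_r$, and it begins and ends with $x_2$. The endomorphism $x_i\mapsto x_1^iw_ix_1^{-i}$ is injective. Indeed, the image of a nontrivial reduced word consists of nonzero powers of the $w_i$ separated by nonzero powers of $x_1$, and no further cancellation occurs.

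So there are $\pi_1$-injective based cellular selfmaps $g_A$ and $g_B$ of finite roses $R_A$ and $R_B$ with
$$L(g_A^k)=1-\tr A^k,\qquad L(g_B^k)=1-\tr B^k.$$
Let $g=g_A\vee g_B$, a $\pi_1$-injective selfmap of $R=R_A\vee R_B$, and let $o$ be the vertex of $R$.

(2) \emph{Construction of a selfmap of a complex.} The mapping torus
$$K=(R\times[0,1])/\big((x,1)\sim(g(x),0)\big)$$
is a finite aspherical $2$-complex in which $R=R\times\{0\}$ is $\pi_1$-injective. Let $t$ be the loop $\{o\}\times[0,1]$. Apply Lemma \ref{lem conj} with $E_1=\langle t\rangle$ and $E_2=\pi_1(R)$. We get a finite aspherical $2$-complex $Z\supset K$ such that all the elements $t^kv$, with $k\geq 1$ and $v\in\pi_1(R)$, are conjugate in $\pi_1(Z)$.

Let $C$ be the product of a rose with two petals and a rose with three petals. It is aspherical and $\chi(C)=2$. Taking the wedge of $Z$ with circles or with copies of $C$, we can arrange that $\chi(Z)=0$.

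The homotopy $h_\tau(x)=[x,\tau]$ of the inclusion $R\to Z$ extends to a homotopy $h_\tau:Z\to Z$ with $h_0=\id$. The map $h=h_1$ restricts to $g$ on $R$. Choose base points in $S^1$ and $C$, and put
$$X=Z\cup_{R_A}(R_A\times S^1)\cup_{R_B}(R_B\times C),\qquad f=h\cup(g_A\times\id)\cup(g_B\times\id).$$
Then $X$ is a finite aspherical $3$-complex, and
\begin{equation}\label{eq realize}
\begin{split}
L(f^k)&=\chi(Z)+(\chi(S^1)-1)L(g_A^k)+(\chi(C)-1)L(g_B^k)\\
&=\tr A^k-\tr B^k=\ell_k.
\end{split}
\end{equation}

(3) \emph{The fixed point classes of $f^k$.} Let $\F_k$ be the class of $o$. The homotopies $h_\tau\circ h^j$, for $0\leq j<k$, fit together to give a homotopy from $\id_Z$ to $h^k$. Let $\gamma_x$ be the track of a point $x$ under it. For any path $\delta$ in $Z$ from $o$ to $x$, we have
\begin{equation}\label{eq natural}
t^k\,h^k(\delta)=\gamma_o\,h^k(\delta)\simeq\delta\,\gamma_x.
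\end{equation}
Let $x\in R$ be a fixed point of $g^k$. Taking $\delta$ in $R$, we see that the loop $\gamma_x$ is freely homotopic to $t^kv$, where $v=g^k(\delta)\delta^{-1}\in\pi_1(R)$. So it is freely homotopic to $t^k$ in $Z$. That is, there is another path $\delta'$ in $Z$ from $o$ to $x$ with $t^k\delta'\simeq\delta'\gamma_x$. By Equation (\ref{eq natural}), $h^k(\delta')\simeq\delta'$, and hence $x\in\F_k$.

Every fixed point of $f^k$ in $R_A\times S^1$ or $R_B\times C$ is joined to $R$ by a path of fixed points, so it also lies in $\F_k$. Thus any other class $\F$ of $f^k$ lies in the open subset $Z\setminus R$ of $X$. It is a union of classes of $h^k:Z\to Z$, and its index is the sum of their indices. These indices are all zero, because $h^k\simeq\id_Z$ and $\chi(Z)=0$. So $\ind(f^k,\F)=0$, and Equation (\ref{eq realize}) gives $\ind(f^k,\F_k)=\ell_k$.

(4) \emph{Passing to a closed manifold.} By a theorem of Stallings (see \cite{DR93}), a finite $r$-complex is homotopy equivalent to a compact subpolyhedron of $\R^{2r}$. Since $d\geq6$, a smooth regular neighborhood in $\R^d$ gives a compact orientable $d$-manifold homotopy equivalent to $X$. By Theorem \ref{thm Davis}, there are a closed orientable aspherical $d$-manifold $M$ and maps $\iota:X\to M$ and $\rho:M\to X$ with $\rho\circ\iota\simeq\id_X$. The $k$-th iterate of $\iota\circ f\circ\rho$ is homotopic to $\iota\circ f^k\circ\rho$. By commutation and homotopy invariance, its essential classes correspond to those of $f^k$, with the same indices. This proves (a).
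\end{proof}

\begin{rem}
(1) If $\ell_k=\tr A^k$, we can take $R_B$ to be a point. Then $X$ is an aspherical $2$-complex, and (a) holds for every $d\geq4$. We do not know whether every sequence in (c) can be realized when $d=4$ or $5$.

(2) The first assertion of Theorem \ref{main thm2} fails for arbitrary selfmaps, as $\Sigma_2\times S^1$ shows \cite{ZZ23}. We have not treated Question \ref{question} for noninvertible selfmaps of $3$-manifolds.
\end{rem}

\end{document}
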